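\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{introdefi}{Definition}

\def \Span {\operatorname{span}}
\def \End {\operatorname{End}}

\begin{document}

\title{Bounding Matchings in Groups by Weighted Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Sawin's exponential bounds for multiplicative matchings in powers of a finite group and in groups with a normal direct power, with the same constants. It uses Gaussian elimination and the inequality of arithmetic and geometric means, and needs no slice rank, tail estimate, or amplification. The method also shows that the exponential rate can be taken independent of the group. \end{abstract}

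\maketitle

All groups in this paper are finite. We study the following objects:

\begin{introdefi} A {\em multiplicative matching} of cardinality $m$ in a group $G$ is a list of triples $(s_i,t_i,u_i)\in G^3$, for $1\le i\le m$, such that $s_it_ju_l=1$ exactly when $i=j=l$. We write $M(G)$ for the largest possible $m$. \end{introdefi}

(This is the definition of \cite{Sawin}, with the triples of the matching numbered.)

After the work of Croot, Lev, and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG}, exponential savings over the trivial bound $M(G)\le|G|$ were found for abelian groups of bounded exponent \cite{BCCGNSU} and for various nilpotent groups \cite{Petrov,BCCGU}. Sawin \cite{Sawin} obtained them for powers of any nontrivial group.

To reach his explicit bounds, Sawin assigns degrees to basis vectors of a group algebra and builds an ideal of cube zero from those whose degree passes a threshold. He turns this ideal into a slice decomposition, applies Tao's lemma on the slice rank of a diagonal tensor \cite{Tao}, bounds the codimension by a tail estimate, and removes a factor of $3$ by amplification.

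We replace all of these steps by Lemma \ref{key}, which has no threshold. It says that if a basis of $k[G]$ carries positive weights with $w(a)w(b)w(c)\ge1$ whenever $abc\ne0$, then $M(G)$ is at most the total weight. The hypothesis is preserved by tensor products and the total weight is multiplicative, so only one factor of a direct power has to be examined.

Several ingredients come from earlier work. The weights in Theorems \ref{set} and \ref{main2} are read off from Sawin's three-step filtration. The use of group algebras, and of elimination in two opposite orders, is due to Petrov \cite{Petrov}, who applied it to subspaces with zero product. The idea of working from a normal subgroup is credited in \cite{Sawin} to Umans. The inequality in Lemma \ref{key} can also be deduced, over perfect fields, from Derksen's theory of $G$-stable rank \cite{Derksen}, and it is related to Strassen's support functionals \cite{Strassen}. The simplification lies in proving this inequality directly and applying it to product weights.

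Throughout, we put
\[ \kappa = 2-\frac{3}{2^{2/3}} = 2-2^{1/3}-2^{-2/3}\approx 0.110. \]

Section 1 contains the lemma and a complete proof of the bound for powers \cite[Theorem 1.5]{Sawin}, with an explicit constant:

\begin{introtheo}[\ref{set}] Every nontrivial group $H$ satisfies $M(H^n)\le(|H|-\kappa)^n$. \end{introtheo}

Section 2 derives the bound for normal subgroups from the same lemma:

\begin{introtheo}[\ref{main2}] Suppose that $H$ is indecomposable with trivial center (for instance, nonabelian simple) and that $H^n$ is normal in $G$. Then
\[ M(G)\le\left(1-\frac{\kappa}{|H|}\right)^n|G|. \] \end{introtheo}

We prove there the full statement of \cite[Theorem 2.12]{Sawin}, which includes a refinement for ideals of square zero, and also the bound for general filtrations \cite[Theorem 2.10]{Sawin}. Sections 1 and 2 rely on no cited result.

Section 3 is a supplement, and is not needed for the theorems above. Sawin showed that for $H=PSL_2(\mathbb F_p)$ the rate stays away from $1$ as $p$ grows, and raised the problem of treating other simple groups. Using one classical fact about modular representations, we find a rate that works for all groups:

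\begin{introtheo}[\ref{uniform}] Every nontrivial group $H$ satisfies $M(H^n)\le(1-\kappa/4)^n|H|^n$. If $H$ is indecomposable with trivial center and $H^n$ is normal in $G$, then $M(G)\le(1-\kappa/4)^n|G|$. \end{introtheo}

Here $1-\kappa/4<0.973$. We have not seen this statement in the literature. Sawin's constant for $PSL_2(\mathbb F_p)$ is better, tending to about $0.919$, and we do not redo that computation.

\section{Direct Argument}

\begin{lemma}\label{key} Let $G$ be a group, $k$ a field, and $B$ a basis of $k[G]$. Suppose that $w\colon B\to(0,\infty)$ satisfies $w(a)w(b)w(c)\ge1$ for all $a,b,c\in B$ with $abc\ne0$. Then
\[ M(G)\le\sum_{b\in B}w(b). \] \end{lemma}

\begin{proof} Order $B$ so that $w$ is nondecreasing. The {\em leader} of a nonzero element of $k[G]$ is the last basis vector occurring in it.

Take a matching $(s_i,t_i,u_i)$ of cardinality $m$. The $s_i$ are distinct, hence linearly independent, and so are the $t_i$ and the $u_i$. Gaussian elimination gives
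\begin{align*}
x_i&\in s_i+\Span\{s_j : j<i\},\\
y_i&\in t_i+\Span\{t_j : j<i\},\\
z_i&\in u_i+\Span\{u_j : j>i\}
\end{align*}
such that the $x_i$ have distinct leaders $a_i$, the $y_i$ have distinct leaders $b_i$, and the $z_i$ have distinct leaders $c_i$. (To find $x_i$, start from $s_i$ and, as long as the leader is that of an earlier $x_j$, cancel it with a multiple of $x_j$. Do the same for the $y_i$, and for the $z_i$ in reverse order.)

In the expansion of $x_iy_iz_i$, only terms $s_jt_ju_j$ can equal $1$, and such a term has both $j\le i$ and $j\ge i$. So the coefficient of $1$ is $1$, and $x_iy_iz_i\ne0$. Hence $abc\neq0$ for some basis vectors $a,b,c$ occurring in $x_i,y_i,z_i$ respectively. By the inequality of arithmetic and geometric means,
\[ w(a_i)+w(b_i)+w(c_i)\ge w(a)+w(b)+w(c)\ge3. \]
Summing over $i$ and using the distinctness of the leaders, we obtain $3\sum_{b\in B}w(b)\ge3m$. \end{proof}

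\begin{theo}\label{set} Every nontrivial group $H$ satisfies $M(H^n)\le(|H|-\kappa)^n$. \end{theo}

\begin{proof} Let $p$ be a prime factor of $|H|$, and let $K\subset\mathbb F_p[H]$ be the hyperplane of elements whose coefficients sum to $0$. The central element $\sigma=\sum_{h\in H}h$ lies in $K$ and satisfies $\sigma K=0$. Extend $\sigma$ to a basis of $K$, and add $1$ to get a basis of $\mathbb F_p[H]$. Put $w(1)=2^{1/3}$ and $w(\sigma)=2^{-2/3}$, and give the other basis vectors weight $1$. The total weight is $|H|-\kappa$.

A nonzero product of three basis vectors either avoids $\sigma$ or has factors $\sigma,1,1$ in some order. In both cases the three weights have product at least $1$.

Now give the basis vector $b_1\otimes\dots\otimes b_n$ of $\mathbb F_p[H^n]=\mathbb F_p[H]^{\otimes n}$ the weight $w(b_1)\cdots w(b_n)$. A nonzero product of three of these is nonzero in every tensor factor, so Lemma \ref{key} applies. The total weight is $(|H|-\kappa)^n$. \end{proof}

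\section{Main Results}

To pass from $H^n$ to a group in which it is normal, we use one copy of the basis for each coset. Conjugation need not preserve the basis, so we define weights on the whole algebra.

\begin{defi} A {\em weight} on $k[H]$ is a function $w\colon k[H]\setminus\{0\}\to(0,\infty)$ such that $w(a)w(b)w(c)\ge1$ whenever $abc\ne0$. It is {\em invariant} if it is preserved by all automorphisms of $H$. \end{defi}

A group is {\em indecomposable} if it is nontrivial and is not a direct product of two nontrivial groups. The next fact is known (see \cite{Bidwell}), and we include a proof.

\begin{lemma}\label{permute} If $H$ is indecomposable with trivial center, then every automorphism of $H^n$ permutes the $n$ factors. \end{lemma}

\begin{proof} Each factor is the centralizer of the other factors, so its image is also a centralizer. Commutation is checked coordinatewise, so any centralizer in $H^n$ has the form $C_1\times\dots\times C_n$ with $C_j\le H$. This one is isomorphic to $H$, so just one $C_j$ is nontrivial, and it has order $|H|$. \end{proof}

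\begin{lemma}\label{cosets} Let $w$ be a weight on $k[H]$, and let $\mu$ be its average over some basis $B$. Then $M(G)\le\mu^n|G|$ in each of the following cases:
\begin{enumerate}
\item $G=H^n$;
\item $H^n$ is normal in $G$, the group $H$ is indecomposable with trivial center, and $w$ is invariant.
\end{enumerate} \end{lemma}

\begin{proof} Choose representatives for the cosets of $H^n$ in $G$, including $1$. The elements $(b_1\otimes\dots\otimes b_n)g$, with $b_i\in B$ and $g$ a representative, form a basis of $k[G]$. Give such an element the weight $w(b_1)\cdots w(b_n)$. The total weight is $\mu^n|G|$, so it remains to check the hypothesis of Lemma \ref{key}.

Consider a nonzero product of three basis vectors, with tensors $a,b,c$ and representatives $f,g,h$. We have
\[ (af)(bg)(ch)=ab'c'\cdot fgh,\qquad b'=fbf^{-1},\quad c'=(fg)c(fg)^{-1}. \]
In case (1), $b'=b$ and $c'=c$. In case (2), Lemma \ref{permute} shows that $b'=b_1'\otimes\dots\otimes b_n'$ comes from $b$ by permuting the tensor factors and applying an automorphism of $H$ to each. Either way $\prod_iw(b_i')=\prod_iw(b_i)$, and likewise for $c'$. For every $i$ we have $a_ib_i'c_i'\ne0$, so $w(a_i)w(b_i')w(c_i')\ge1$. The product of these $n$ inequalities is the one required. \end{proof}

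For $x,y\in k[H]$, let $\langle x,y\rangle$ be the coefficient of $1$ in $xy$. On group elements it is $1$ for inverse pairs and $0$ otherwise, so this bilinear form is symmetric, nondegenerate, and preserved by automorphisms of $H$. We write $\perp$ for orthogonal complements. If $abc\ne0$, then some group element $h^{-1}$ has a nonzero coefficient in $abc$, and this coefficient is
\begin{equation}\label{cyclic} \langle a,bch\rangle=\langle b,cha\rangle=\langle c,hab\rangle\ne0. \end{equation}

\begin{theo}\label{main2} Suppose that $H$ is indecomposable with trivial center and that $H^n$ is normal in $G$. Then
\[ M(G)\le\left(1-\frac{\kappa}{|H|}\right)^n|G|. \]
More generally, if $k$ is a field and $I\subseteq k[H]$ is a two-sided ideal with $I^2=0$ that is preserved by all automorphisms of $H$, then
\[ M(G)\le\left(1-\frac{\kappa\dim I}{|H|}\right)^n|G|. \] \end{theo}

\begin{proof} The first bound is the second one for the line spanned by $\sum_{h\in H}h$ in $\mathbb F_p[H]$, where $p$ divides $|H|$.

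Since $I^2=0$, we have $I\subseteq I^\perp$. Let $w$ be $2^{-2/3}$ on $I\setminus\{0\}$, $1$ on $I^\perp\setminus I$, and $2^{1/3}$ outside $I^\perp$. If $abc\ne0$ and one of the three factors lies in $I$, then by \eqref{cyclic} the other two lie outside $I^\perp$. So $w$ is an invariant weight.

Extend a basis of $I$ to $I^\perp$ and then to $k[H]$. The codimension of $I^\perp$ is $\dim I$, so the values $2^{-2/3}$ and $2^{1/3}$ each occur $\dim I$ times. The average weight is therefore $1-\kappa\dim I/|H|$, and Lemma \ref{cosets} finishes the proof. \end{proof}

A general filtration supplies weights in the same way.

\begin{theo}\label{main} Let $H$ be a group and $k$ a field. Let $(I_\alpha)_{\alpha\in[0,1]}$ be a decreasing family of two-sided ideals of $k[H]$, with $I_0=k[H]$ and $I_\alpha=\bigcap_{\beta<\alpha}I_\beta$ for $\alpha>0$. Assume that $I_\alpha I_\beta I_\gamma=0$ when $\alpha+\beta+\gamma>1$, and put
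\[ \delta=\inf_{0<\lambda<1}\lambda^{-1/3}\left(1+\int_0^1\frac{\dim I_\alpha}{|H|}\,\lambda^\alpha\log\lambda\,d\alpha\right). \]
Then $M(H^n)\le\delta^n|H|^n$. If $H$ is indecomposable with trivial center and its automorphisms preserve each $I_\alpha$, then $M(G)\le\delta^n|G|$ whenever $H^n$ is normal in $G$. \end{theo}

\begin{proof} Fix $\lambda\in(0,1)$. For $a\ne0$ there is a largest $\alpha$ with $a\in I_\alpha$; call it $d(a)$. If $abc\ne0$ then $d(a)+d(b)+d(c)\le1$. So $w(a)=\lambda^{d(a)-1/3}$ is a weight, and it is invariant if the $I_\alpha$ are. The $I_\alpha$ form a chain, so some basis $B$ contains a basis of each of them. Then
\begin{align*} \sum_{b\in B}\lambda^{d(b)}&=\sum_{b\in B}\left(1+\int_0^{d(b)}\lambda^\alpha\log\lambda\,d\alpha\right)\\ &=|H|+\int_0^1\dim(I_\alpha)\,\lambda^\alpha\log\lambda\,d\alpha. \end{align*}
Apply Lemma \ref{cosets} and take the infimum over $\lambda$. \end{proof}

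\section{Uniform Bounds}

We now construct an invariant weight whose average is bounded away from $1$. Let $H$ be nontrivial, let $p$ be a prime factor of $|H|$, and let $k=\overline{\mathbb F}_p$. Let $J$ be the Jacobson radical of $k[H]$, which is nilpotent, and put $J^0=k[H]$. For $p$-groups, the powers of $J$ were used in \cite{Petrov,BCCGU}. We use them together with their orthogonal complements.

\begin{defi} For nonzero $a\in k[H]$, put
\[ r(a)=\max\{i : a\in J^i\},\qquad \ell(a)=\max\{j : a\notin(J^j)^\perp\}. \]
Let $d(a)=r(a)/(r(a)+\ell(a))$, except that $d(a)=1/3$ when $r(a)=\ell(a)=0$. Let $w(a)=2^{1/3-d(a)}$. \end{defi}

\begin{lemma}\label{radical} The function $w$ is an invariant weight. \end{lemma}

\begin{proof} Automorphisms preserve $J$ and the form, and hence $w$. Suppose that $abc\ne0$, and put $R=r(a)+r(b)+r(c)$. If $R=0$, each of $d(a),d(b),d(c)$ is $0$ or $1/3$. If $R>0$, then \eqref{cyclic} gives $\ell(a)\ge r(b)+r(c)$, so $d(a)\le r(a)/R$, and likewise for $b$ and $c$. In both cases $d(a)+d(b)+d(c)\le1$. \end{proof}

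Let $|H|_p$ be the largest power of $p$ dividing $|H|$. Let $z_p$ be the sum of $\chi(1)^2$ over the irreducible complex characters $\chi$ of $H$ whose degree is divisible by $|H|_p$. We need the classical description of blocks of defect zero, due to Brauer and Nesbitt: these characters are in bijection with the isomorphism classes of simple projective $k[H]$-modules, with degrees corresponding to dimensions (see \cite[Chapter 9]{Webb}).

\begin{lemma}\label{average} There is a basis of $k[H]$ on which the average of $w$ is at most
\[ 1-\frac{\kappa}{2}\left(1-\frac{z_p}{|H|}\right). \] \end{lemma}

\begin{proof} Any two chains of subspaces have a common adapted basis, so we may choose a basis containing a basis of every $J^i$ and every $(J^j)^\perp$. The number of its members with $r\ge i$ and $\ell\ge j$ is
\[ \dim J^i-\dim\left(J^i\cap(J^j)^\perp\right). \]
This is the rank of the form on $J^i\times J^j$, so it is symmetric in $i$ and $j$ (compare \cite{Landrock}). By inclusion and exclusion, as many basis vectors have $(r,\ell)=(i,j)$ as have $(r,\ell)=(j,i)$.

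Let $z$ be the number of basis vectors with $r=\ell=0$. These have weight $1$. On the others, the values of $d$ are distributed symmetrically under $d\mapsto1-d$. By convexity,
\[ 2^{1/3-d}+2^{1/3-(1-d)}\le2^{1/3}+2^{-2/3}=2-\kappa\qquad(0\le d\le1), \]
so the total weight is at most $|H|-\frac{\kappa}{2}(|H|-z)$.

It remains to show that $z\le z_p$. The number $z$ is the dimension of the image of the ideal $J^\perp$ in $k[H]/J=\prod_V\End_k(V)$, where $V$ runs over the simple modules. So it suffices to show that $V$ is projective whenever $J^\perp v\ne0$ for some $v\in V$. For $x\in J$, $y\in J^\perp$, and $h\in H$ we have $\langle xy,h\rangle=\langle y,hx\rangle=0$. Thus $JJ^\perp=0$, and $J^\perp$ is a semisimple left module. The map $k[H]\to V$ given by $a\mapsto av$ is already surjective on $J^\perp$, so it has a section, and $V$ is projective. \end{proof}

\begin{lemma}\label{prime} Some prime factor $p$ of $|H|$ has $z_p\le|H|/2$. \end{lemma}

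\begin{proof} For each irreducible character $\chi$, the numbers $|H|_p$ that divide $\chi(1)$ are pairwise coprime, so their product is at most $\chi(1)\le|H|^{1/2}$. Take logarithms, multiply by $\chi(1)^2$, and sum over $\chi$. Since $\sum_\chi\chi(1)^2=|H|$, we get
\[ \sum_pz_p\log|H|_p\le\frac{|H|}{2}\log|H|=\sum_p\frac{|H|}{2}\log|H|_p, \]
where $p$ runs over the prime factors of $|H|$. So not every $z_p$ exceeds $|H|/2$. \end{proof}

\begin{theo}\label{uniform} Every nontrivial group $H$ satisfies $M(H^n)\le(1-\kappa/4)^n|H|^n$. If $H$ is indecomposable with trivial center and $H^n$ is normal in $G$, then $M(G)\le(1-\kappa/4)^n|G|$. \end{theo}

\begin{proof} Choose $p$ by Lemma \ref{prime}. By Lemmas \ref{radical} and \ref{average}, $w$ is an invariant weight with average at most $1-\kappa/4$ on some basis. Now apply Lemma \ref{cosets}. \end{proof}

\end{document}
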